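\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[square,semicolon]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\Crefname{assumption}{Assumption}{Assumptions}

\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}[1]{\operatorname{dom}(#1)}
\newcommand{\cav}[1]{\operatorname{cav}(#1)}
\newcommand{\co}[1]{\operatorname{co}(#1)}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\card}[1]{\left| #1 \right|}

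\title{How Many Agents Must Be Out of Equilibrium?\\ Exact Clearing in Partially Nonconvex Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A market with nonconvex bids may have no Walrasian equilibrium, but an auction has to clear it anyway. We ask how many agents must then be denied the trade they demand. The bids are arbitrary, and our only probabilistic assumption is that each agent is convex with conditional probability at least $\theta$. With $m$ commodities, the probability that an equilibrium exists can be as small as $\theta^m$. Nevertheless, an efficient allocation with marginal prices leaves at most $m(1-\theta)/\theta$ agents unsatisfied in expectation, whatever the size of the market, and this bound is sharp. If no agent may make a loss, then $O(m\log(nL)/\theta)$ unsatisfied agents suffice among $n$ agents with $L$ options each, provided that $m$ convex bids may be filled partially. In contrast, restoring an equilibrium by excluding agents can require a number of exclusions that is exponential in $m$.
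\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Walrasian equilibrium, Shapley--Folkman lemma, marginal pricing, sampling lemma, vector balancing, electricity auctions}

\smallskip
\noindent{\small\textbf{\textit{MSC2020---}} Primary: 91B50; Secondary: 90C11, 90C46, 91B26}

\section{Introduction}

A day-ahead electricity auction must publish prices and schedules whether or not a Walrasian equilibrium exists. \citet{hubner2026} found that equilibria are frequent in some European countries and traced this to their large share of convex bids. In his random market with $m$ commodities and a share $\theta$ of convex agents, an equilibrium exists with probability at least about $\theta^m$. This guarantee fades quickly as commodities are added: for $m=24$ and $\theta=0.8$, it is below $0.5\%$. The same study reports that the coupled European market was in equilibrium on at most 2 of 281 days. What matters in a large auction is therefore what can be done on all the other days.

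The classical answer is the theorem of \citet{starr1969}, by which all but $m$ agents can be given a bundle they demand. The remaining agents, however, receive convex combinations of bundles, such as half a start-up of a power plant, and no auction can implement that. Repairing these bundles unbalances the market, and restoring the balance moves the price for everyone. In the worst case, almost all agents end up with a trade they do not want.

In this article, we show that a random share of convex agents prevents this. We prove versions of Starr's theorem in which every bundle is feasible, supply equals demand exactly, and the number of unsatisfied agents is linear in $m$, up to a logarithmic factor if losses are forbidden. We also show that the clearing rule matters: if the auction can only reject bids, this number can be exponential in $m$.

\Cref{subsec: results} states the model and the results, \Cref{subsec: example} gives an example, and \Cref{subsec: literature} reviews earlier work. \Cref{sec: marginal,sec: partial,sec: exclusion} each treat one clearing rule. \Cref{sec: electricity} draws consequences for electricity auctions and discusses the limits of the results, and \Cref{sec: conclusion} concludes.

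\subsection{Partially Nonconvex Markets}\label{subsec: results}

There are $m$ commodities and agents $\I=\{1,\ldots,n\}$ with arbitrary, fixed functions $u_i:\R^m\to\R\cup\{-\infty\}$. Positive entries of a bundle are bought and negative entries are sold. The agents in a random set $\CC\subseteq\I$ are \textit{convex}: their utility is the concave envelope $\cav{u_i}$. The others have utility $u_i$. Each agent is convex with probability at least $\theta$, whatever the status of the others. A further agent $0$ with a finite concave utility $u_0$ represents the fixed convex part of the market, including its price limits.

An \textit{allocation} is a list of bundles $x=(x_0,\ldots,x_n)$ that sum to zero and give every agent a finite utility. It is \textit{efficient} if it maximizes welfare, the sum of the utilities. At a price $\lambda\in\R^m$, the \textit{profit} of agent $i$ is its utility minus $\lambda x_i$, and the agent is \textit{satisfied} if no bundle gives it a higher profit. An \textit{outcome} is an allocation together with a price at which agent $0$ is satisfied. We write $X$ for the number of unsatisfied agents, so that Walrasian equilibria are the outcomes with $X=0$. We obtain three results.

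\begin{itemize}
\item \textit{Marginal pricing} (\Cref{thm: marginal}). There is an efficient outcome in which all convex agents are satisfied and
\[
\E{X}\;\le\; m\,\frac{1-\theta}{\theta}.
\]
The tail of $X$ decays exponentially, and the bound is sharp for every $m$ and $\theta$. For $m=24$ and $\theta=0.8$, it equals 6. The unsatisfied agents may make losses.

\item \textit{Partial fills} (\Cref{thm: partial}). Suppose that each $u_i$ lists at most $L$ bundles, one of which is not to trade. With probability at least $1-\delta$, there is an outcome in which nobody makes a loss and
\[
X\;=\;O\Big(\frac{m\log(nL)+\log(1/\delta)}{\theta}\Big).
\]
At most $m$ unsatisfied agents, all of them convex, receive a fraction of their demand. The other unsatisfied agents do not trade.

\item \textit{Exclusion} (\Cref{thm: exclusion}). If no unsatisfied agent may trade, then for every fixed $\theta$ there are markets in which $X\ge e^{\Omega(m)}$ with high probability. In the same markets, partial fills achieve $X=O(m^2)$.
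\end{itemize}

None of the upper bounds on $X$ depends on the sizes or values of the bids.

\subsection{Example}\label{subsec: example}

Consider one commodity with a fixed demand of one unit. Seller $j=1,\ldots,n$ offers two units at a unit cost of $j$. A convex seller can deliver any part of its offer, whereas a nonconvex seller delivers both units or none.

In Starr's approximate equilibrium, seller 1 delivers half of its offer. If that seller is nonconvex, the demand must instead be served by a convex seller, and the cheapest one sets the price. Every cheaper seller would like to produce at this price and cannot. If only seller $n$ is convex, then $n-1$ agents are unsatisfied. If the sellers are convex independently with probability $\theta$, the expected number preceding the first convex one is at most $(1-\theta)/\theta$.

The example suggests removing nonconvex marginal agents until all marginal agents are convex. With $m$ commodities, however, one removal can replace all $m$ marginal agents, so that about $\theta^{-m}$ attempts may be needed. \Cref{thm: exclusion} shows that no choice of removals avoids exponential growth in general. \Cref{thm: marginal} shows that the efficient allocation does avoid it: the worst case is simply $m$ separate copies of this example.

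\subsection{Literature Review}\label{subsec: literature}

Our results draw on four lines of research.

First, the Shapley--Folkman lemma \citep{starr1969} yields bounds on the duality gap of separable problems \citep{aubin1976,udell2016,dey2026}. The closest work is \citet{hubner2026}, from whom we take the idea that convex and nonconvex agents are statistically alike after convexification. He bounds the probability of an equilibrium and, under a Lipschitz condition, the distribution of the duality gap. The gap is only a lower bound on the lost opportunity cost of a given pricing rule, and it does not control how many agents bear that cost. We bound both quantities from above.

Second, there are many notions of approximate equilibrium. \citet{anderson1988} proves approximate second welfare theorems for nonconvex preferences, and \citet{budish2011} allows a bounded error in market clearing. \citet{milgrom2025} obtain feasibility through a markup between buyers' and sellers' prices, possibly leaving some goods unallocated; an earlier version also has a mechanism that rations buyers \citep{milgrom2022}. \citet{vujanic2016} obtain feasibility by tightening inequality constraints. We insist on one price and exact balance, and use the convex agents to achieve them.

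Third, electricity markets use different rules when there is no equilibrium. Markets in the United States implement the efficient allocation and cover losses by side payments, traditionally at marginal prices \citep{oneill2005}. The European auction forbids losses and may reject profitable bids \citep{madani2015}. \citet{stevens2024} show that lost opportunity costs are bounded independently of the market size under convex hull pricing, but not under marginal pricing. \Cref{thm: marginal} shows that in expectation, a random share of convex agents gives marginal pricing such a bound too.

Fourth, our tools come from computational geometry and discrepancy theory. \Cref{lemma: sampling} is a version of the sampling arguments of \citet{clarkson1989}, \citet{clarkson1995}, and \citet{gaertner2001}, which also underlie the scenario approach \citep{calafiore2005}. Those works sample constraints, whereas we sample the agents that are convexified. \Cref{sec: partial} also uses determinant maximization in the manner of \citet{kiefer1960}, the vector balancing theorem of \citet{banaszczyk1998}, and the rounding scheme of \citet{lovasz1986}. The construction in \Cref{sec: exclusion} was suggested by the problem of finding an item that is missing from a list \citep{stoeckl2023}.

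\section{Marginal Pricing}\label{sec: marginal}

This section bounds the number of unsatisfied agents in an efficient outcome. After the assumptions and two preliminary lemmas, we prove the bound in \Cref{subsec: efficient} and show in \Cref{subsec: sharp} that it is sharp.

\subsection{Assumptions}

\begin{assumption}\label{ass: market}
The market has the following properties.
\begin{enumerate}[label=(\alph*)]
\item \textit{Regular}: The function $u_0:\R^m\to\R$ is concave. For $i\in\I$, the function $u_i$ is upper semicontinuous, and it is bounded on its domain $\dom{u_i}=\{x\mid u_i(x)>-\infty\}$, which is nonempty and compact.
\item \textit{Partially nonconvex}: Agent $i\in\I$ has utility $\cav{u_i}$ if $i\in\CC$ and utility $u_i$ otherwise.
\item \textit{Random}: There is a $\theta\in(0,1)$ such that for all $S\subseteq\I$ and $i\in\I\setminus S$,
\[
(1-\theta)\Pr(\CC=S\cup\{i\})\;\ge\;\theta\Pr(\CC=S).
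\]
\end{enumerate}
\end{assumption}

Part~(c) allows the events $i\in\CC$ to be correlated and to have different probabilities. It implies that a fixed set $B$ is contained in $\CC$ with probability at least $\theta^{\card{B}}$, also conditionally on the status of the agents outside $B$. Random utility functions are covered by conditioning on them, as long as part~(c) holds conditionally.

\subsection{Preliminaries}

We call the market with $\CC=S$ \textit{market $S$}, and denote its utilities by $u_i^S$ and its maximum welfare by $v(S)$. For $i\in\I$, let
\[
\pi_i(\lambda):=\max_{x}\;\big(u_i(x)-\lambda x\big),
\]
and let the demand set $\D_i(\lambda)$ be the set of maximizers. The following facts are standard \citep{falk1969}. The function $\pi_i$ is continuous. The envelope $\cav{u_i}$ is upper semicontinuous with domain $\co{\dom{u_i}}$, its maximum profit is also $\pi_i(\lambda)$, and its demand set is $\co{\D_i(\lambda)}$. In particular, $v(S)$ is attained, and it is nondecreasing in $S$.

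\begin{lemma}[Shapley--Folkman; \citealp{starr1969}]\label{lemma: sf}
Given finitely many sets $A_i\subseteq\R^m$ and points $x_i\in\co{A_i}$, there are points $x_i'\in\co{A_i}$ with the same sum such that $x_i'\in A_i$ for all but at most $m$ indices.
\end{lemma}

The next lemma concerns a solution that is determined by a few convex agents. It says that if no convex agent ever objects to this solution, then few agents object at all.

\begin{lemma}[Sampling]\label{lemma: sampling}
List the subsets of $\I$ with at most $k$ elements in any order, and let $B(S)$ be the first of them that is contained in $S$. Let each listed set $B$ be assigned a set $V(B)\subseteq\I$ such that
\begin{equation}\label{eq: disjoint}
V(B(S))\cap S=\emptyset\qquad\forall S\subseteq\I .
\end{equation}
Under \Cref{ass: market}(c), the number $Y=\card{V(B(\CC))}$ satisfies
\begin{equation}\label{eq: mgf}
\E{z^Y}\le\Big(\frac{\theta}{1-(1-\theta)z}\Big)^k\qquad\text{for }1\le z<\frac{1}{1-\theta}.
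\end{equation}
In particular, $\E{Y}\le k(1-\theta)/\theta$ and $\Pr(Y\ge r)\le 2^ke^{-\theta r/2}$ for $r\ge0$. If instead $\CC$ is uniformly distributed over the sets of a fixed size $c$, then $\E{Y}\le k(n-c)/(c+1)$.
\end{lemma}
\begin{proof}
By the definition of $B(\cdot)$,
\begin{equation}\label{eq: consistent}
B(S)\subseteq S'\subseteq S\quad\Longrightarrow\quad B(S')=B(S).
\end{equation}
Put $\rho=(1-(1-\theta)z)/\theta\in(0,1]$, so that $z-1=(1-\rho)\theta/(1-\theta)$. Give each pair $S'\subseteq S$ the weight
\[
w(S',S)=\Pr(\CC=S)\,\rho^{\card{S'}}(1-\rho)^{\card{S\setminus S'}} .
\]
These weights sum to 1. Consider the triples $(S',S,T)$ with $B(S)\subseteq S'\subseteq S$ and $T\subseteq V(B(S))$. By~\eqref{eq: disjoint} and~\eqref{eq: consistent}, the sets $S$ and $T$ are disjoint and $T=(S\cup T)\cap V(B(S'))$. Hence the pair $(S',S\cup T)$ determines the triple. \Cref{ass: market}(c) gives $w(S',S\cup T)\ge w(S',S)(z-1)^{\card{T}}$. Summing over all triples yields
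\[
1\;\ge\;\sum_S\Pr(\CC=S)\,\rho^{\card{B(S)}}z^{\card{V(B(S))}}\;\ge\;\rho^k\,\E{z^Y},
\]
which is~\eqref{eq: mgf}. Both sides of~\eqref{eq: mgf} equal 1 at $z=1$, and comparing their derivatives there gives the bound on $\E{Y}$. The tail bound is Markov's inequality for $z=(1-\theta/2)/(1-\theta)\ge e^{\theta/2}$, which corresponds to $\rho=1/2$.

For the last claim, let $\card{S}=c$ and $i\in V(B(S))$, so that $i\notin S$. Then $i\in B(S\cup\{i\})$. Otherwise~\eqref{eq: consistent} would give $B(S\cup\{i\})=B(S)$, contradicting~\eqref{eq: disjoint} for $S\cup\{i\}$. Counting the pairs $(S\cup\{i\},i)$ gives $\binom{n}{c}\E{Y}\le k\binom{n}{c+1}$.
\end{proof}

\subsection{Efficient Outcomes}\label{subsec: efficient}

Welfare maximization in market $S$ is a nonconvex problem. Even so, its optimal value needs the convexity of only $m$ agents.

\begin{lemma}\label{lemma: basis}
Let $u_0$ be differentiable, let $x$ be efficient in market $S$, and let $\lambda=\nabla u_0(x_0)$. Then agent $0$ and all agents in $S$ are satisfied at $\lambda$. Moreover, $v(B)=v(S)$ for some $B\subseteq S$ with $\card{B}\le m$.
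\end{lemma}
\begin{proof}
Agent $0$ is satisfied by concavity. Let $i\in S$ and $y\in\co{\dom{u_i}}$. Transferring $t(y-x_i)$ from agent $0$ to agent $i$, for small $t>0$, changes welfare by at least
\[
t\big[\cav{u_i}(y)-\cav{u_i}(x_i)-\lambda(y-x_i)\big]+o(t).
\]
By efficiency, the bracket is not positive. Thus agent $i$ is satisfied, i.e., $x_i\in\co{\D_i(\lambda)}$.

By \Cref{lemma: sf}, we can replace the bundles $x_i$, $i\in S$, by bundles $x_i'\in\co{\D_i(\lambda)}$ with the same sum, such that $x_i'\in\D_i(\lambda)$ outside a set $B\subseteq S$ of size at most $m$. The result is an allocation of market $B$. Each $i\in S$ has utility $\pi_i(\lambda)+\lambda x_i$ before the replacement and $\pi_i(\lambda)+\lambda x_i'$ after it, so welfare is unchanged. Hence $v(B)\ge v(S)$, and equality follows from monotonicity.
\end{proof}

We can now rank the small sets $B$ by welfare and apply \Cref{lemma: sampling}.

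\begin{theorem}\label{thm: marginal}
Under \Cref{ass: market}, one can choose for every realization of $\CC$ an efficient outcome in which all convex agents are satisfied, such that the number $X$ of unsatisfied agents obeys
\[
\E{X}\le m\,\frac{1-\theta}{\theta},\qquad \Pr(X\ge r)\le 2^me^{-\theta r/2}\quad(r\ge0),\qquad \Pr(X=0)\ge\theta^m .
\]
Moreover, $X$ obeys~\eqref{eq: mgf} with $k=m$. If instead $\CC$ is uniformly distributed over the sets of size $c$, then $\E{X}\le m(n-c)/(c+1)$.
\end{theorem}
\begin{proof}
First let $u_0$ be differentiable. List the sets $B$ with $\card{B}\le m$ by decreasing $v(B)$. For each $B$, fix an efficient allocation $x^B$ of market $B$, put $\lambda^B=\nabla u_0(x_0^B)$, and let $V(B)$ be the set of agents that are unsatisfied with $(x^B,\lambda^B)$ in market $B$.

In market $S$, we use the outcome $(x^B,\lambda^B)$ with $B=B(S)$. By \Cref{lemma: basis}, $v(B)=v(S)$. Since $u_i^S\ge u_i^B$ for all $i$, the allocation $x^B$ is efficient in market $S$, and $u_i^S(x_i^B)=u_i^B(x_i^B)$ for all $i$. Maximum profits are the same in both markets, so the set of unsatisfied agents in market $S$ is again $V(B)$. By the first part of \Cref{lemma: basis}, applied to market $S$, this set is disjoint from $S$. Thus~\eqref{eq: disjoint} holds, and \Cref{lemma: sampling} gives all the upper bounds.

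The first set in the list is $B(\I)$, and $V(B(\I))=\emptyset$ by~\eqref{eq: disjoint}. Hence $X=0$ whenever $B(\I)\subseteq\CC$, which has probability at least $\theta^m$.

For general $u_0$, mollification gives differentiable concave functions $u_0^\nu$ that converge to $u_0$ uniformly on compact sets and whose gradients are uniformly bounded on compact sets. Apply the first part to each $u_0^\nu$. The resulting allocations and prices are bounded. There are finitely many sets $S$, so along a subsequence, the outcome of every market $S$ converges and its set of unsatisfied agents is constant. The maximum welfare converges to $v(S)$, so the limit allocation is efficient by upper semicontinuity. Agent $0$ is satisfied in the limit by locally uniform convergence. An agent $i\in\I$ that is satisfied along the subsequence is satisfied in the limit, because $u_i^S$ is upper semicontinuous and $\pi_i$ is continuous. The limit therefore has no additional unsatisfied agents, and all bounds carry over.
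\end{proof}

Since agent $0$ and the convex agents are satisfied, $\lambda$ is a dual solution of the convex problem that remains when the nonconvex agents' bundles are fixed. It is thus a marginal price in the spirit of \citet{oneill2005}. If the efficient allocation and this price are unique, the theorem describes them; otherwise it says that ties can be broken suitably. In words, the second welfare theorem holds for all but $m(1-\theta)/\theta$ agents on average.

\begin{remark}
Suppose that the $u_i$ are i.i.d.\ and a fixed set $\CC$ is convexified. This is the random market of \citet{hubner2026} in the case where the nonconvex utilities are themselves i.i.d. Up to relabeling the agents, $\CC$ is then uniformly distributed given the utilities, so $\E{X}\le m(n-\card{\CC})/(\card{\CC}+1)$.

That market has no agent $0$, so we add one with $u_0(x)=-P\|x\|_1$. This agent does not trade for large $P$ if the convex agents can rebalance the market. Indeed, suppose that $|u_i|\le\gamma$ on the domains and that the convex agents can absorb any position of the nonconvex ones plus any vector in $[-\rho,\rho]^m$, where $\rho>0$. Compare their bundles and that of agent $0$ with bundles whose sum is smaller by $\rho\operatorname{sign}(\lambda)$ and in which agent $0$ does not trade. Since all these agents are satisfied, $\rho\|\lambda\|_1\le2n\gamma$. For $P>2n\gamma/\rho$, this forces $x_0=0$.
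\end{remark}

\subsection{Sharpness}\label{subsec: sharp}

When $u_i(0)=0$ for all $i\in\I$, we call an outcome \textit{loss-free} if no agent in $\I$ has a negative profit.

Take $m$ copies of the example in \Cref{subsec: example}. For each commodity $h$, there are sellers $j=1,\ldots,\ell$ who sell either nothing or two units at unit cost $j$. Let $u_0(x)=-(\ell+1)\sum_h|x_h-1|$, and let the sellers be convex independently with probability $\theta$. Denote by $G_h$ the number of sellers of $h$ that precede the first convex one, with $G_h=\ell$ if none is convex.

\begin{proposition}\label{prop: sharp}
In this market, $X\ge G_1+\dots+G_m$ in every loss-free outcome, and in every efficient outcome that satisfies all convex agents.
\end{proposition}
\begin{proof}
Consider a loss-free outcome. Since agent $0$ is satisfied, $|\lambda_h|\le\ell+1$, and agent $0$ buys exactly one unit of $h$ if the inequality is strict, at most one unit if $\lambda_h=\ell+1$, and at least one unit if $\lambda_h=-\ell-1$. The last case would give some seller a loss. So at most one unit is sold, and no nonconvex seller trades. Either $\lambda_h=\ell+1$, or a convex seller trades without a loss. In both cases $\lambda_h\ge G_h+1$, so the first $G_h$ sellers are unsatisfied.

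In an efficient allocation, no nonconvex seller trades, because canceling all sales of its commodity would raise welfare. If the convex sellers are satisfied, the outcome is therefore loss-free.
\end{proof}

As $\ell\to\infty$, the sum $G_1+\dots+G_m$ increases to a negative binomial variable. Its mean is $m(1-\theta)/\theta$, it vanishes with probability $\theta^m$, and its generating function is the right-hand side of~\eqref{eq: mgf} with $k=m$. These three bounds of \Cref{thm: marginal} are therefore best possible.

\section{Partial Fills}\label{sec: partial}

The outcome of \Cref{thm: marginal} may force a nonconvex agent to trade at a loss, which calls for a side payment. We now construct a loss-free outcome. The idea is to hold back part of the demand of a few convex agents as a reserve, and to accept only those nonconvex bundles that are small compared with this reserve. We choose the reserve in \Cref{subsec: reserve}, find a price in \Cref{subsec: continuous}, and use the reserve to remove fractional acceptances in \Cref{subsec: rounding,subsec: lossfree}.

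\begin{assumption}\label{ass: finite}
There is an $L\ge2$ such that $\card{\dom{u_i}}\le L$ and $u_i(0)=0$ for all $i\in\I$.
\end{assumption}

Throughout this section, $\preceq$ is the positive semidefinite order, and
\[
\tau:=\frac{1}{400\ln(4n)},\qquad k:=\lfloor 2m/\tau\rfloor .
\]

\subsection{Reserve}\label{subsec: reserve}

A \textit{profile} is a list $d=(d_i)_{i\in\I}$ of vectors in $\R^m$. For $U\subseteq\I$, let $M_U=\sum_{i\in U}d_id_i^\top$. We regard $d_i$ as small compared with $U$ if $d_id_i^\top\preceq\tau M_U$.

\begin{lemma}\label{lemma: reserve}
Fix a profile $d$. For every $S\subseteq\I$, one can choose a set $U=U(d,S)\subseteq S$ of at most $k$ agents, all with $d_i\ne0$, such that
\[
V(d,S):=\big\{i\in\I\setminus U\;\big|\;d_id_i^\top\not\preceq\tau M_U\big\}
\]
is disjoint from $S$ and $\Pr(\card{V(d,\CC)}\ge r)\le2^ke^{-\theta r/2}$ for all $r\ge0$.
\end{lemma}
\begin{proof}
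There are finitely many pairs $(i,U)$. We can therefore fix $\epsilon>0$ so small that $d_id_i^\top\preceq\tau(M_U+\epsilon I)$ always implies $d_id_i^\top\preceq\tau M_U$. Define
\[
F(U)=(1+\tau)^{-\card{U}}\det(M_U+\epsilon I).
\]
Let $U$ maximize $F$ over the subsets of $S$, and put $\kappa_i=d_i^\top(M_U+\epsilon I)^{-1}d_i$.

Adding $i\in S\setminus U$ to $U$ multiplies the determinant by $1+\kappa_i$. Hence $\kappa_i\le\tau$, which means $d_id_i^\top\preceq\tau(M_U+\epsilon I)$, and so $d_id_i^\top\preceq\tau M_U$. Removing $i\in U$ multiplies the determinant by $1-\kappa_i$. Hence $\kappa_i\ge\tau/(1+\tau)\ge\tau/2$, and in particular $d_i\neq0$. Since $\sum_{i\in U}\kappa_i=\operatorname{tr}((M_U+\epsilon I)^{-1}M_U)\le m$, we have $\card{U}\le k$.

Now list the sets of at most $k$ agents by decreasing $F$. The first one contained in $S$ maximizes $F$ over all subsets of $S$, and we take it as $U(d,S)$. We have just verified~\eqref{eq: disjoint}, so \Cref{lemma: sampling} gives the tail bound.
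\end{proof}

\subsection{Continuous Demand}\label{subsec: continuous}

The reserve depends on the demands, the demands depend on the price, and the price depends on the reserve. To close this circle by a fixed point, we make the accepted demand continuous in the price. For now, we assume that the market is \textit{generic}: at every price, at most $m$ agents have $\card{\D_i(\lambda)}>1$.

Let $\Lambda$ be a compact box that contains the superdifferential $\partial u_0(-y)$ for all $y$ in the compact set $\sum_{i\in\I}\co{\dom{u_i}}$. Fix a selection $d_i(\lambda)\in\D_i(\lambda)$. Let $g_i(\lambda)$ be the difference between the largest and the second largest of the profits of the bundles in $\dom{u_i}$, with $g_i\equiv1$ if there is only one bundle. Then $g_i$ is continuous, it vanishes exactly when there is a tie, and $d_i$ is locally constant where $g_i>0$. By genericity and compactness, there is an $\eta>0$ such that
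\begin{equation}\label{eq: near ties}
\card{\{i\in\I\mid g_i(\lambda)\le3\eta\}}\le m\qquad\forall\lambda\in\Lambda .
\end{equation}
For $\lambda\in\Lambda$ and a threshold $s\in[\eta,2\eta]$, define the profile $d^s(\lambda)$ by $d_i^s(\lambda)=d_i(\lambda)$ if $g_i(\lambda)>s$ and $d_i^s(\lambda)=0$ otherwise. Let $\mathcal{P}$ be the set of all these profiles. It does not depend on $\CC$.

\begin{lemma}\label{lemma: profiles}
It holds that $\card{\mathcal{P}}\le(2nL)^{2m}$.
\end{lemma}
\begin{proof}
There are fewer than $nL^2$ hyperplanes on which some agent is indifferent between two bundles of $\dom{u_i}$. They divide $\R^m$ into at most $(nL^2)^m$ open regions, on each of which all demands are constant. By~\eqref{eq: near ties}, $d^s(\lambda)$ arises from the demands in a region whose closure contains $\lambda$ by setting at most $m$ entries to zero. There are at most $(n+1)^m$ ways to do so.
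\end{proof}

Fix the set $S$ of convex agents and put $r(S):=\max_{d\in\mathcal{P}}\card{V(d,S)}$. Draw $s$ uniformly from $[\eta,2\eta]$, and write $U^s=U(d^s(\lambda),S)$ and $V^s=V(d^s(\lambda),S)$. Suppressing the argument $\lambda$, we define acceptance rates $a_i\in[0,1]$ by
\begin{align*}
t_i&=\max\big\{\textstyle\Pr_s(i\in U^s),\ \min\{1,\,3-g_i/\eta\}\big\}, & a_i&=\min\{1,\,g_i/\eta\}\,(1-t_i/2) && (i\in S),\\
w_j&=\textstyle\Pr_s(g_j>s\text{ and }j\notin V^s), & a_j&=\max\{0,\,2w_j-1\} && (j\in\I\setminus S).
\end{align*}
The number $t_i$ is the weight of agent $i$ in the reserve. Its second term gives full weight to the few convex agents that are close to a tie.

\begin{lemma}\label{lemma: fixed point}
There is a price $\lambda\in\Lambda$ at which agent $0$ is satisfied with $x_0=-\sum_{i\in\I}a_id_i$.
\end{lemma}
\begin{proof}
Let $\lambda'\to\lambda$. If $s$ differs from all the numbers $g_i(\lambda)$, then eventually $d^s(\lambda')=d^s(\lambda)$, and the same agents have $g_i>s$ at both prices. By dominated convergence, $t_i$, $w_j$, and all acceptance rates are continuous. Each $d_i$ is bounded and is locally constant where $g_i>0$, and $a_i=0$ where $g_i=0$. Hence $y(\lambda)=\sum_{i\in\I}a_id_i$ is continuous. It lies in $\sum_{i\in\I}\co{\dom{u_i}}$ because every domain contains $0$.

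The correspondence $\lambda\mapsto\partial u_0(-y(\lambda))$ maps $\Lambda$ to nonempty convex subsets of $\Lambda$ and has a closed graph. By Kakutani's theorem, it has a fixed point, which is the required price.
\end{proof}

The next lemma shows that little demand is withheld, and that all accepted nonconvex bundles are small compared with the reserve.

\begin{lemma}\label{lemma: properties}
Let $\lambda\in\Lambda$, $A=\{i\in S\mid g_i\ge\eta\}$, $J=\{j\in\I\setminus S\mid a_j>0\}$, and $M=\sum_{i\in A}t_id_id_i^\top$. Then
\begin{enumerate}[label=(\alph*)]
\item $\sum_{i\in S}t_i\le k+m$ and $\sum_{j\in\I\setminus S}(1-a_j)\le2(r(S)+m)$;
\item $d_id_i^\top\preceq M$ for all $i\in A$, and $d_jd_j^\top\preceq2\tau M$ for all $j\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\sum_i\Pr_s(i\in U^s)\le k$, and by~\eqref{eq: near ties} the second term in $t_i$ is positive for at most $m$ agents. Next, $1-a_j\le2(1-w_j)$, and for every $s$, at most $m+r(S)$ agents have $g_j\le s$ or $j\in V^s$.

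(b) Members of $U^s$ have $d_i^s\ne0$, so they lie in $A$ and have $d_i^s=d_i$. Thus $M^s:=\sum_{i\in U^s}d_id_i^\top$ satisfies $\mathbb{E}_s[M^s]\preceq M$.

Let $i\in A$. If $g_i\le2\eta$, then $t_i=1$ and the claim is immediate. Otherwise $d_i^s=d_i$ for all $s$. Since $V^s$ is disjoint from $S$, either $i\in U^s$ or $d_id_i^\top\preceq\tau M^s$. In both cases $d_id_i^\top\preceq M^s$, and we average over $s$.

Let $j\in J$. With probability $w_j>1/2$, we have $d_j^s=d_j$ and $j\notin V^s$. As $j\notin U^s$, it then holds that $d_jd_j^\top\preceq\tau M^s$. Averaging gives $\frac12d_jd_j^\top\preceq\tau M$.
\end{proof}

\subsection{Rounding}\label{subsec: rounding}

Some nonconvex agents still have fractional acceptance rates. We first reduce their number and then round the rest.

\begin{lemma}\label{lemma: vertex}
Given finitely many vectors $d_j\in\R^m$ and rates $a_j\in[0,1]$, there are rates $a_j'\in[0,1]$ with $\sum_ja_j'd_j=\sum_ja_jd_j$, of which at most $m$ are fractional and at most $m+\sum_j(1-a_j)$ are smaller than 1.
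\end{lemma}
\begin{proof}
Minimize $\sum_j(1-a_j')$ subject to the $m$ equations and the bounds. An optimal vertex has at most $m$ fractional entries, and at most $\sum_j(1-a_j)$ of its entries are zero.
\end{proof}

\begin{lemma}[\citealp{banaszczyk1998}]\label{lemma: banaszczyk}
Let $K$ be a convex body in a Euclidean space with standard Gaussian measure at least $1/2$. For any finite family of vectors $v_j$ of length at most $1/5$, there are signs $\sigma_j\in\{-1,1\}$ with $\sum_j\sigma_jv_j\in K$.
\end{lemma}

\begin{lemma}\label{lemma: rounding}
In the setting of \Cref{lemma: properties}, let $a'\in[0,1]^J$. There are $b\in\{0,1\}^J$, equal to $a'$ wherever $a'$ is integral, and $c\in[-\frac12,\frac12]^A$ such that
\[
\sum_{j\in J}(a_j'-b_j)d_j\;=\;\sum_{i\in A}t_ic_id_i .
\]
\end{lemma}
\begin{proof}
By \Cref{lemma: properties}(b), all vectors involved lie in the range of $M$. If $M=0$, the claim is trivial. Otherwise we restrict to this range and change coordinates so that $M$ is the identity. Then the $d_i$, $i\in A$, span the space and have length at most 1, and the $d_j$, $j\in J$, have length at most $\sqrt{2\tau}$.

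The symmetric convex body $K=\{y\mid|d_i^\top y|\le\sqrt{2\ln(4n)}\ \ \forall i\in A\}$ has Gaussian measure at least $1-2ne^{-\ln(4n)}=1/2$ by a union bound. By \Cref{lemma: banaszczyk} and the choice of $\tau$, every subfamily of $(d_j)_{j\in J}$ has a signed sum in
\[
K':=5\sqrt{2\tau}\,K=\big\{y\;\big|\;|d_i^\top y|\le\tfrac12\ \ \forall i\in A\big\}.
\]

Suppose first that all $a_j'$ are multiples of $2^{-p}$ for some $p\ge1$. Take such signs $\sigma_j$ for the entries that are odd multiples, and subtract $\sigma_j2^{-p}$ from these entries. All entries stay in $[0,1]$ and become multiples of $2^{-(p-1)}$, and $\sum_ja_j'd_j$ changes by an element of $2^{-p}K'$. Repeating this step yields a vector $b$ with
\[
e:=\sum_{j\in J}(a_j'-b_j)d_j\;\in\;(2^{-p}+\dots+2^{-1})K'\;\subseteq\;K'.
\]
Integral entries are never changed. For general $a'$, approximate its fractional entries by dyadic numbers. Since there are finitely many vectors $b$ and $K'$ is closed, the same conclusion holds.

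Finally, put $c_i=d_i^\top e$. Then $|c_i|\le\frac12$ and $\sum_{i\in A}t_ic_id_i=Me=e$.
\end{proof}

\subsection{Loss-Free Outcomes}\label{subsec: lossfree}

\begin{theorem}\label{thm: partial}
Let \Cref{ass: market,ass: finite} hold, and let $\delta\in(0,1)$. With probability at least $1-\delta$, the market has a loss-free outcome with
\[
X\;\le\;\frac{3100\,m\ln(2nL)+4\ln(1/\delta)}{\theta}.
\]
In this outcome, the unsatisfied agents do not trade, except for at most $m$ convex agents, each of which receives a fraction of a demanded bundle.
\end{theorem}
\begin{proof}
Assume first that the market is generic. Fix $S$, and take the price and the rates of \Cref{lemma: fixed point}. We change the rates in three steps, none of which changes $\sum_{i\in\I}a_id_i$. Agent $0$ therefore remains satisfied.

First, apply \Cref{lemma: vertex} to the agents in $J$. By \Cref{lemma: properties}(a), at most $2r(S)+3m$ nonconvex agents then have a rate below 1, including those outside $J$.

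Second, apply \Cref{lemma: rounding}. Give each $j\in J$ the rate $b_j$, and replace the rate $1-t_i/2$ of each $i\in A$ by $1-t_i/2+t_ic_i\in[1-t_i,1]$. All nonconvex rates are now integral, and no rate of 1 among them has been lowered. Agents in $S\setminus A$ have $t_i=1$, so the current rates satisfy $\sum_{i\in S}(1-a_i)\le\sum_{i\in S}t_i\le k+m$.

Third, apply \Cref{lemma: vertex} to the agents in $S$. At most $m$ of their rates are then fractional, and at most $k+2m$ are below 1.

Give each $i\in\I$ the bundle $x_i=a_id_i$. Agents with $a_i=1$ are satisfied and earn $\pi_i(\lambda)\ge0$. Agents with $a_i=0$ do not trade. A convex agent with a fractional rate earns at least $a_i\pi_i(\lambda)\ge0$ by concavity. We have thus found a loss-free outcome with
\[
X\;\le\;\card{\{i\in\I\mid a_i<1\}}\;\le\;2r(S)+k+5m .
\]
By \Cref{lemma: reserve,lemma: profiles} and a union bound, with probability at least $1-\delta$,
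\[
r(\CC)\;\le\;\frac{2}{\theta}\big(k\ln2+2m\ln(2nL)+\ln(1/\delta)\big).
\]
Since $k\le800\,m\ln(2nL)$, the claimed bound follows.

It remains to remove genericity. Suppose that at some price $\lambda$, each of $m+1$ agents is indifferent between two bundles $y_i\ne y_i'$ in $\dom{u_i}$. There is a nontrivial relation $\sum_i\alpha_i(y_i-y_i')=0$, which can be chosen to depend on the bundles only. Multiplying it by $\lambda$ gives $\sum_i\alpha_i(u_i(y_i)-u_i(y_i'))=0$. This is one of finitely many nontrivial linear equations in the utilities of the nonzero bundles. Hence every market is a limit of generic markets with the same domains, the same $u_0$, and $u_i(0)=0$.

Along a subsequence of these markets, the family of sets $S$ for which the bound holds is constant. Along a further subsequence, for each such $S$, the bundles $d_i$ and the sets $\{i\mid a_i=0\}$ and $\{i\mid a_i=1\}$ are constant, and the rates and the price converge. In the limit, $d_i\in\D_i(\lambda)$ for all $i\in\I$, and agent $0$ is satisfied. The limit outcome therefore has all the stated properties.
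\end{proof}

In words, one price clears the market exactly, payments balance, nobody needs compensation, and the agents who are denied their demand are only logarithmically many in $n$. By \Cref{prop: sharp}, the bound is optimal up to the logarithmic factor when $\delta$ is fixed and $\theta$ is bounded away from 1.

\section{Exclusion}\label{sec: exclusion}

\Cref{thm: partial} uses only $m$ partial fills, so one may hope to do without them. We call an outcome an \textit{exclusion outcome} if no unsatisfied agent trades. Such an outcome is a Walrasian equilibrium of the market from which the unsatisfied agents have been removed. We first analyze the procedure suggested in \Cref{subsec: example} and then show that its exponential cost is unavoidable.

\subsection{Upper Bound}

\begin{proposition}\label{prop: exclusion}
Under \Cref{ass: market}, and if $u_i(0)=0$ for all $i\in\I$, there are exclusion outcomes with $\E{X}\le m(\theta^{-m}-1)$.
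\end{proposition}
\begin{proof}
Convexify all remaining agents. The resulting market has an equilibrium, for instance by \Cref{thm: marginal}. By \Cref{lemma: sf}, we can choose it so that $x_i\in\D_i(\lambda)$ outside a set $B$ of at most $m$ agents. If $B\subseteq\CC$, it is also an equilibrium with the true utilities, and we stop. Otherwise we remove $B$ and repeat. The sets $B$ are disjoint and can be fixed in advance, so each round stops with conditional probability at least $\theta^m$. The expected number of failed rounds is at most $\theta^{-m}-1$.
\end{proof}

\subsection{Lower Bound}

We build a market with many teams of agents. Whichever few agents are removed, the price locates an intact team by binary search and makes all its members marginal.

Fix integers $h,q\ge1$. There are $h$ \textit{address commodities} with prices $\lambda_1,\ldots,\lambda_h$ and $q$ \textit{service commodities} with prices $\mu_1,\ldots,\mu_q$. For each address $\omega\in\{0,1\}^h$, there is a team of agents $(\omega,p)$, $p=1,\ldots,q$. Thus $m=h+q$ and $n=q2^h$. Put
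\[
\epsilon=\frac{1}{32n},\qquad\sigma=1-\frac{1}{8q},\qquad c=\sum_{j=1}^{h+1}\epsilon^j+\frac{\epsilon^{h+1}}{2}.
\]

We specify a bundle and its utility through the resulting profit. This is an affine function of the prices, whose gradient is the quantity sold. For agent $(\omega,p)$ and $j\le h$, let $\xi_j=\lambda_j$ if $\omega_j=0$ and $\xi_j=1-\lambda_j$ if $\omega_j=1$. Let $\xi_{h+1}=\mu_p$. Besides not trading, the agent has the bundles $\ell=1,\ldots,h+1$ with profits
\begin{equation}\label{eq: options}
f_\ell=-c+\sum_{j=1}^{\ell}\epsilon^j\Big(1+\xi_j-4\sum_{j'<j}\xi_{j'}\Big).
\end{equation}
These bundles are distinct and nonzero, because $f_\ell$ is the first of the functions to depend on $\xi_\ell$. Only bundle $h+1$ sells a service, namely $\epsilon^{h+1}$ units of service $p$.

The utility of agent $0$ is a sum over the commodities, in which buying $x$ units contributes $\min\{0,x-b\}$. Here $b=-\epsilon^j/2$ for address commodity $j$, and $b=\sigma\epsilon^{h+1}$ for each service. Agent $0$ demands any $x\ge b$ at price 0, any $x\le b$ at price 1, and exactly $b$ at prices in between.

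\begin{lemma}\label{lemma: search}
Remove a set $R$ of fewer than $2^h$ agents and convexify the others. The resulting market has an equilibrium with prices $\lambda=\omega^\ast$ and $\mu=(\frac12,\ldots,\frac12)$, where $\omega^\ast$ is the address of a team that is disjoint from $R$. At these prices, the members of that team demand the fractions of their bundle $h+1$, and no other agent in $\I$ demands a bundle containing a service.
\end{lemma}
\begin{proof}
We choose $\omega^\ast$ bit by bit. Among the removed agents whose address starts with $\omega_1^\ast,\ldots,\omega_{j-1}^\ast$, let $R_j^0$ and $R_j^1$ count those with $\omega_j=0$ and $\omega_j=1$. Put $\omega_j^\ast=0$ if $R_j^0\le R_j^1$, and $\omega_j^\ast=1$ otherwise. Each step at least halves the number of removed agents with the chosen prefix, so team $\omega^\ast$ is disjoint from $R$.

Next we determine the demands. A member of team $\omega^\ast$ has $\xi_1=\dots=\xi_h=0$. Hence $f_{h+1}=0$ and $f_\ell<0$ for $\ell\le h$, as claimed. We give it the fraction $\sigma$ of bundle $h+1$. Consider now an agent whose address first differs from $\omega^\ast$ in bit $\ell$. The summands in~\eqref{eq: options} are positive up to index $\ell$ and negative afterwards, and
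\[
f_\ell=\epsilon^\ell-\sum_{j=\ell+1}^{h+1}\epsilon^j-\frac{\epsilon^{h+1}}{2}>0 .
\]
So this agent demands only bundle $\ell\le h$, and we give it that bundle.

Agent $0$ buys the net supply, and it remains to check that it is satisfied. The supply of each service is $\sigma\epsilon^{h+1}$, as required. Address commodity $j$ is traded by the agents with a bundle $\ell\ge j$, which are the remaining agents whose address starts with $\omega_1^\ast,\ldots,\omega_{j-1}^\ast$. Such a bundle sells
\[
(1-2\omega_j)\Big(\epsilon^j-4\sum_{j'=j+1}^{\ell}\epsilon^{j'}\Big)
\]
units. This is at most $\epsilon^j$ in absolute value and within $8\epsilon^{j+1}$ of $(1-2\omega_j)\epsilon^j$. Before the removal, equally many agents with this prefix had $\omega_j=0$ and $\omega_j=1$. The net supply $x$ therefore satisfies
\[
x-b=\epsilon^j\big(R_j^1-R_j^0+\tfrac12+e_j\big)\qquad\text{with}\qquad|e_j|\le8n\epsilon+q(1-\sigma)=\tfrac38 .
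\]
If $\omega_j^\ast=0$, then $R_j^1-R_j^0\ge0$ and $x>b$. If $\omega_j^\ast=1$, then $R_j^1-R_j^0\le-1$ and $x<b$. In both cases, agent $0$ demands $x$ at the price $\lambda_j=\omega_j^\ast$.
\end{proof}

\begin{theorem}\label{thm: exclusion}
For all $h,q\ge1$, there is a market with $m=h+q$, $n=q2^h$, and $L=h+2$ with the following property. If the agents are convex independently with probability $\theta$, then with probability at least $1-2^h\theta^q$, every exclusion outcome has $X\ge2^h$.
\end{theorem}
\begin{proof}
Take the market above. Suppose that an exclusion outcome has allocation $x$ and a set $R$ of fewer than $2^h$ unsatisfied agents. Convexifying an agent only enlarges its demand set, so this outcome is an equilibrium of the convexified market without $R$. By the first welfare theorem, $x$ is efficient there, and so is the allocation of \Cref{lemma: search}.

Both allocations thus give the same total profit at the prices of \Cref{lemma: search}. The second one maximizes every agent's profit at these prices, so $x$ does as well. Consequently, under $x$, agent $0$ buys $\sigma\epsilon^{h+1}$ units of each service $p$, and agent $(\omega^\ast,p)$ is its only seller. A nonconvex agent can sell only $0$ or $\epsilon^{h+1}$ units. Hence all members of team $\omega^\ast$ are convex. The probability that some team is entirely convex is at most $2^h\theta^q$.
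\end{proof}

For fixed $\theta$, take $q=\lceil2h/\log_2(1/\theta)\rceil$. With probability at least $1-2^{-h}$, an equilibrium then requires $2^h=e^{\Omega(m)}$ exclusions, even if convex agents may be excluded too. Since $\ln(2nL)=O(m)$, \Cref{thm: partial} clears the same market without losses and with $X=O(m^2)$. The freedom to fill $m$ bids partially is therefore worth an exponential factor.

\section{Electricity Auction}\label{sec: electricity}

Electricity pricing rules are usually compared in monetary terms. We translate our bounds into these terms and then discuss how far they apply.

\subsection{Lost Opportunity Costs}

The \textit{lost opportunity cost} of an outcome is the profit that the agents forgo,
\[
\Gamma(x,\lambda):=\sum_{i\in\I}\big[\pi_i(\lambda)-\big(u_i^{\CC}(x_i)-\lambda x_i\big)\big].
\]
If $u_i(0)=0$ for all $i\in\I$, it is at least the sum of all losses, and so bounds the side payments needed to cover them. It also bounds the welfare loss \citep[cf.][]{milgrom2025}: no allocation has a higher welfare than the sum of all maximum profits at $\lambda$, and this sum is the welfare of $x$ plus $\Gamma(x,\lambda)$.

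\begin{corollary}\label{cor: loc}
Let $u_0$ be $P$-Lipschitz with respect to $\|\cdot\|_1$, and let $|u_i(x)|\le\gamma$ and $\|x\|_1\le\beta$ for all $i\in\I$ and $x\in\dom{u_i}$. Then the outcome of \Cref{thm: marginal} satisfies
\[
\E{\Gamma}\;\le\;2(\gamma+P\beta)\,m\,\frac{1-\theta}{\theta}.
\]
For the outcome of \Cref{thm: partial}, the lost opportunity cost and the welfare loss are at most $2(\gamma+P\beta)$ times the bound stated there.
\end{corollary}
\begin{proof}
Since agent $0$ is satisfied, $\|\lambda\|_\infty\le P$. All profits of agents in $\I$ therefore lie in $[-\gamma-P\beta,\gamma+P\beta]$. Only unsatisfied agents contribute to $\Gamma$, so $\Gamma\le2(\gamma+P\beta)X$.
\end{proof}

\subsection{Discussion}

\Cref{thm: marginal} allows general nonconvex bids, including unit commitment constraints. \Cref{ass: finite} covers all-or-nothing block bids, for which $L=2$, and exclusive groups or linked families of such bids. Hourly bid curves, the network, and the price limits can be placed in agent $0$, which is never rationed. The parameter $\theta$ is then the share of divisible bids among the block bids. Nearly divisible blocks are common in some countries: 69\% of the British and 16\% of the German block bids have the lowest possible minimum acceptance ratio \citep{hubner2026}.

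The results have three limitations. First, bids may differ arbitrarily in size, shape, and value, but convexity must be assigned at random. If an entire technology is always nonconvex, \Cref{ass: market}(c) fails, and the example in \Cref{subsec: example} shows that the conclusions can fail with it. Second, \Cref{thm: partial} is an existence result. We give no efficient algorithm, and its constant is too large to say anything numerical about current auctions. Third, neither partial fills nor exclusion reproduces the European rules exactly. For instance, those rules may accept a profitable bid from an exclusive group even if it is not the best one. Our lower bound also uses agents with many options, and we do not know whether exclusion can be exponentially costly when $L=2$.

\section{Conclusion}\label{sec: conclusion}

With many commodities, a partially nonconvex market may almost never have a Walrasian equilibrium. Yet if convexity is spread at random over the agents, the market can be cleared efficiently, at a single price vector, with at most $m(1-\theta)/\theta$ agents out of equilibrium on average. Forbidding losses raises the worst case by at most a logarithmic factor for fixed $\theta$, as long as a few convex bids may be filled partially. A rule that can only reject bids may need exponentially many rejections.

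\end{document}
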